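\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Weak almost periodic solutions for the 1d NLS]
{Weak almost periodic solutions for the 1d NLS\\
by a finite dimensional KAM scheme}
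\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biasco, Massetti and Procesi proved that, for almost every bounded Fourier
multiplier, the NLS on the circle has infinitely many small almost periodic
solutions which are classical, and infinitely many which are only weak.
We give a short, self-contained proof. It consists of finitely many classical
KAM steps, in sup norms, on a Galerkin truncation, followed by a compactness
argument. The small divisor estimates depend only on the size of the
amplitudes and not on the position of the excited modes. As a consequence the
construction works for every polynomial decay of the Fourier coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the theorem of Biasco, Massetti and Procesi
\cite{BMP} on almost periodic solutions of low regularity for the equation
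\begin{equation}\label{NLS}\tag{$\mathrm{NLS}_V$}
\im u_t+u_{xx}-V*u+f(|u|^2)u=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The function $f$ is real analytic near the origin and $f(0)=0$. We identify a
function on $\T$ with the sequence of its Fourier coefficients. Thus $\ell^1$,
with the norm $\|u\|=\sum_j|u_j|$, is the Wiener algebra, and
$(V*u)_j=V_ju_j$. The multiplier $V$ ranges in $\cQ=[-\frac14,\frac14]^\Z$,
which carries the product topology and the product probability measure.

\begin{defn}
A \emph{weak solution} of \eqref{NLS} is a function $u\in C(\R,\ell^1)$ such
that
\[
\int_{\R^2}(-\im\chi_t+\chi_{xx})u-\big(V*u-f(|u|^2)u\big)\chi\;dx\,dt=0
\qquad\text{for all }\chi\in C_c^\infty(\R^2).
\]
It is \emph{classical} if $u_t$ and $u_{xx}$ exist and are continuous. It is
\emph{almost periodic} if it is a limit in $\ell^1$, uniformly in $t\in\R$, of
quasi-periodic functions of time.
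\end{defn}

\begin{theorem}[{\cite[Theorem 1]{BMP}}]\label{main}
For almost every $V\in\cQ$, equation \eqref{NLS} has infinitely many weak
almost periodic solutions which are not classical, and infinitely many which
are classical. In both families the amplitudes can be taken arbitrarily small,
and the solutions can be taken not quasi-periodic.
\end{theorem}

We deduce this in Section \ref{sec:main} from the quantitative Theorem
\ref{tori} below. No result from KAM theory is assumed.

\smallskip
\noindent\textit{Smooth almost periodic solutions.}
Two methods are available for non integrable equations. The first goes back to
Bourgain \cite{Bou96} and P\"oschel \cite{Pos02}; see also \cite{GX}. It builds
a sequence of invariant tori of growing dimension, with a complete KAM
iteration for each of them and with extremely small new amplitudes. It has
recently been carried out without external parameters \cite{BGR,BP}. The
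second, due to Bourgain \cite{Bou05}, treats all the modes at once by means of
an infinite dimensional Diophantine condition. It was recast as a counter-term
theorem in \cite{BMP21}, and Cong \cite{Cong} extended it to amplitudes of size
$\exp(-\log^\sigma|j|)$ with $\sigma>2$.

\smallskip
\noindent\textit{Finite regularity.}
The paper \cite{BMP} reaches polynomial decay by applying the second method on
a sparse set of modes. To our knowledge it contains the only earlier proof of
Theorem \ref{main}. For polynomial decay on all the modes, see the
nonpersistence result \cite{TL}, which concerns a specially constructed
multiplier. The proof in \cite{BMP} uses Poisson algebras of parameter
dependent Hamiltonians, a counter-term theorem, an estimate for the homological
equation divided into six cases, Lipschitz extensions, measure estimates for
maps between infinite products, and a further approximation by quasi-periodic
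solutions. None of these is needed here.

\smallskip
\noindent\textit{Sources of the present argument.}
We take from the first method the idea of exciting the modes gradually, but we
do so inside a single iteration. Each step is the classical one of Kuksin and
P\"oschel \cite{Kuk,Pos96}, with holomorphic dependence on the parameters as in
\cite{Pos01}. Strips whose width depends on the angle come from \cite{Pos90}.
The use of momentum conservation to simplify the normal form is standard, see
\cite{GY}. The count of the resonances in Section \ref{sec:measure}, and the
direction in which we cross them, follow \cite[Section 9]{BMP}. Passing to the
upper limit of the good sets of the Galerkin truncations is a device familiar
from the study of Gibbs measures, see for instance \cite{BT}.

\section{Main results}

We measure regularity by the Fourier--Lebesgue norms
\[
|u|_p=\sup_j\,\jap j^p|u_j|,\qquad \jap j=\max\{1,|j|\},\quad p\ge0 .
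\]
We write $\be_j$ for the unit vectors and $|\cdot|_\infty$ for the sup norm of
potentials and frequencies. For a finitely supported integer vector $k$ we put
$|k|=\sum_j|k_j|$ and $\pi(k)=\sum_jjk_j$.

\subsection{The linear case}
Let $\cS=\{s_1,s_2,\dots\}\subset\Z$ be a set of sites, listed in any order,
and let $a=(a_s)_{s\in\cS}$ be summable positive amplitudes. Put
\[
v(\theta)=\sum_{s\in\cS}a_se^{\im\theta_s}\be_s,\qquad\theta\in\T^\cS .
\]
If $f=0$, then $t\mapsto v(\theta-\nu t)$ is a weak almost periodic solution,
with $\nu_s=s^2+V_s$. It has finite regularity when $\cS$ is infinite and $a_s$
is a negative power of $\jap s$. If $\cS$ is sparse, this is compatible with a
fast decay of $a_{s_i}$ as a function of $i$.

\subsection{The nonlinear case}
Such a decay in $i$ is all we need. Let $\Lambda$ be the set of finitely
supported vectors in $\Z^\cS$.

\begin{theorem}\label{tori}
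Given $\eta>1$, $c>0$ and $p\ge0$, there is $\e_*=\e_*(f,\eta,c,p)>0$ with the
following property. Suppose that $0<\e\le\e_*$, that $|a|_p<\infty$, and that
\begin{equation}\label{decay}
0<a_{s_i}\le\e\,e^{-c(\log i)^{1+\eta}}\qquad\text{for all }i .
\end{equation}
Then there is a Borel set $\cG\subset\cQ$ whose section over each fixed
$(V_j)_{j\notin\cS}$ has probability at least $1-\e^{1/24}$, and such that for
every $V\in\cG$ there exist rationally independent frequencies
$\nu=(\nu_s)_{s\in\cS}$, with $|\nu_s-s^2-V_s|\le\e^{1/3}$, and a map
\begin{equation}\label{hull}
U(\theta)=\sum_{\ell\in\Lambda}\widehat U_\ell\,e^{\im\ell\cdot\theta}\,
\be_{\pi(\ell)},\qquad \sum_{\ell\in\Lambda}|\widehat U_\ell|<\infty,
\end{equation}
for which the following holds for all $\theta\in\T^\cS$:
\begin{enumerate}
\item[(i)] $t\mapsto U(\theta-\nu t)$ is a weak almost periodic solution of
\eqref{NLS};
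\item[(ii)] $\|U(\theta)\|\le\e^{5/6}$ and
$|U(\theta)-v(\theta)|_p\le\e^{1/5}|a|_p$.
\end{enumerate}
\end{theorem}

\begin{rmk}
If a set of sites which is admissible in the sense of \cite{BMP} is listed by
increasing modulus, then $\log|s_i|\ge\frac12(\log i)^{1+\eta}$ for large $i$.
So any nonnegative sequence supported on it and small in $|\cdot|_p$, $p>0$,
satisfies \eqref{decay} once its zero entries are discarded. Theorem \ref{tori}
therefore covers all the sites and amplitude profiles of \cite{BMP}. It does
not use the super-linearity conditions imposed there on the sites, nor the
restriction $p>1$.

Theorems 2--4 of \cite{BMP} give further information, which is not part of
Theorem \ref{main} and which we do not reprove: a symplectic chart on a whole
ball, a Lipschitz parametrization by the frequencies, linear stability, and an
excluded measure of order $\e^2$.
\end{rmk}

\subsection{Plan of the paper and strategy}
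The proof rests on three observations.

First, a mode may remain a normal variable as long as its amplitude is below
the scale of the current KAM step. At a scale $q$ we then meet only $q^{-o(1)}$
harmonics in the angles, and only $q^{-o(1)}$ divisors that can be small. One
lower bound, the same for all these divisors, is enough.

Second, by conservation of mass and momentum each harmonic of the quadratic
part of the perturbation couples a normal variable to at most one other. Hence
the sup norm of the \emph{function} controls the \emph{vector field} that we
need, with constants independent of the dimension. The norm $|\cdot|_p$ plays
no role in the induction; it is only estimated along the resulting flows.

Third, uniform bounds make a convergence proof unnecessary. We perform $M$
steps on the truncation $|j|\le M$ and extract a subsequence as $M\to\infty$.
All the flows, holomorphic functions and resonant sets are thus finite
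dimensional.

Section \ref{sec:main} derives Theorem \ref{main} from Theorem \ref{tori}.
After fixing the notation in Section \ref{sec:setting}, we derive Theorem
\ref{tori} in Section \ref{sec:limit} from a finite dimensional normal form,
Theorem \ref{normal}. The latter is proved in Sections
\ref{sec:homological}--\ref{sec:measure}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\noindent\textit{First step (the good potentials).}
Fix $p>0$. Take $s_i=2^i$ and $a_s=\e s^{-p}$, so that $|a|_p=\e$ and
\eqref{decay} holds with $\eta=2$ and some $c=c(p)$. Apply Theorem \ref{tori}
with $\e=\e_m=4^{-m}$ for all large $m$. Since $\sum_m\e_m^{1/24}<\infty$, the
Borel--Cantelli lemma shows that almost every $V$ belongs to all but finitely
many of the corresponding sets $\cG$. For such a $V$ and each large $m$ we
obtain a solution $u(t)=U(-\nu t)$. By (ii) it satisfies
\begin{equation}\label{twosided}
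\|u(t)\|\le\e_m^{5/6},\qquad |u(t)|_p\le\tfrac32\e_m,\qquad
s^p|u_s(t)|\ge\tfrac12\e_m\qquad(t\in\R,\ s\in\cS).
\end{equation}

\smallskip
\noindent\textit{Second step (infinitely many solutions).}
The intervals $[\frac12\e_m,\frac32\e_m]$ are disjoint. Hence these solutions
are distinct, even up to translations and changes of phase, and their
amplitudes tend to zero. Averaging the $s$-th component of $U-v$ against
$e^{-\im\theta_s}$ gives $|\widehat U_{\be_s}-a_s|\le a_s/2$. So the Bohr
spectrum of $u$ contains all the numbers $-\nu_s$. They are rationally
independent, and therefore $u$ is not quasi-periodic.

\smallskip
\noindent\textit{Third step (regularity).}
If $p>3$, the series $\sum_jj^2|u_j(t)|$ converges uniformly in $t$ by
\eqref{twosided}. Thus $u_{xx}\in C(\R,\ell^1)$, the equation gives
$u_t\in C(\R,\ell^1)$, and $u$ is classical. If $p\le2$, then $s^2u_s(t)$ does
not tend to zero along $\cS$. By the Riemann--Lebesgue lemma
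$u_{xx}(t,\cdot)\notin L^1(\T)$ for every $t$, and $u$ is not classical. We
conclude by intersecting the sets of full measure obtained for $p=4$ and
$p=2$. \qed

\begin{rmk}
For every $p>0$, \eqref{twosided} shows that $u(t)\in H^r$ for $r<p-\frac12$
and that $u(t)\notin H^p$. Moreover the Bohr coefficient at the frequency
$-\nu_s\approx-s^2$ has size $\e_ms^{-p}$, so no time derivative of order
greater than $p/2$ is bounded.
\end{rmk}

\section{Functional setting}\label{sec:setting}

From now on the data of Theorem \ref{tori} are fixed. All the constants and all
the smallness conditions on $\e$ depend only on $f,\eta,c,p$.

\subsection{The truncated Hamiltonian}
Let $M\ge1$ and $J=\{-M,\dots,M\}$. We work in $\C^J\times\C^J$, with
independent coordinates $u$ and $\bar u$. A point is \emph{real} if $\bar u$ is
the complex conjugate of $u$. A function is real if it is real at real points,
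and a map is real if it preserves them. The vector field $X_G$ of a function
$G$ and the Poisson bracket are given by
\[
\dot u_j=-\im\partial_{\bar u_j}G,\qquad
\dot{\bar u}_j=\im\partial_{u_j}G,\qquad \{B,G\}=dB(X_G).
\]
Put $N_\omega=\sum_{j\in J}\omega_ju_j\bar u_j$ and $\omega^0_j=j^2+V_j$. With
$F(y)=\int_0^yf$, define
\[
H=N_{\omega^0}+P_0,\qquad
P_0=-\frac1{2\pi}\int_\T
F\Big(\sum_{j\in J}u_je^{\im jx}\sum_{j\in J}\bar u_je^{-\im jx}\Big)dx .
\]
Near the origin $|P_0|\le C(\|u\|+\|\bar u\|)^4$. At real points
\begin{equation}\label{field}
\{u_j,H\}=-\im\big[(j^2+V_j)u_j-\big(f(|u|^2)u\big)_j\big],\qquad j\in J .
\end{equation}
We call a function \emph{symmetric} if, like $H$, it is invariant under
\begin{equation}\label{group}
(u_j,\bar u_j)\mapsto
\big(e^{\im(\phi+jx)}u_j,\;e^{-\im(\phi+jx)}\bar u_j\big),\qquad\phi,x\in\R .
\end{equation}
A map is symmetric if it commutes with these transformations.

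\subsection{Scales}
Define
\begin{gather*}
q_0=\e^{1/12},\qquad q_{n+1}=q_n^{11/10},\qquad L_n=\log(1/q_n),\\
\delta_n=(\log L_n)^{-(1+\eta)/2},\qquad K_n=4L_n/\delta_n,\qquad
\sigma_0=\tfrac1{20},\qquad\sigma_{n+1}=\sigma_n-\delta_n .
\end{gather*}
Since $\log L_n=\log L_0+n\log\frac{11}{10}$ and $\eta>1$, we have
$\sum_n\delta_n\le\frac1{40}$ for small $\e$. Hence $\sigma_n\ge\frac1{40}$ for
all $n$. When $n$ is fixed we drop it from $q,L,\delta,K,\sigma$.

We write $X\preceq Y$ if $X\le\Gamma(q)Y$, where the function $\Gamma$ depends
only on $f,\eta,c,p$ and $\Gamma(q)=q^{-o(1)}$ as $q\to0$. Because $q\le q_0$,
such a factor is absorbed by any fixed positive power of $q$ when $\e$ is
small, uniformly in $n$ and $M$.

The angles are weighted by the amplitudes:
\[
w_s=\log(1/a_s),\qquad[\ell]=\sum_sw_s|\ell_s|,\qquad
Z(\rho)=\sum_{\ell\in\Lambda}e^{-\rho[\ell]} .
\]
By \eqref{decay} we have $w_{s_i}\ge1+c(\log i)^{1+\eta}$, and in particular
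$|\ell|\le[\ell]$.

\begin{lemma}\label{count}
For $0<\rho\le1$ one has $\log Z(\rho)\le C\rho^{-1}\exp(C\rho^{-1/\eta})$.
Moreover
\[
K\preceq1,\qquad\#\{\ell\in\Lambda:[\ell]\le K\}\preceq1,\qquad
\sum_{[\ell]>K}e^{-\delta[\ell]}\preceq q^4 .
\]
\end{lemma}

\begin{proof}
Using $e^x-1\ge xe^{x/2}$ we get
\[
\log Z(\rho)=\sum_s\log\Big(1+\frac2{e^{\rho w_s}-1}\Big)
\le\frac2\rho\sum_ie^{-\rho c(\log i)^{1+\eta}/2}.
\]
The $i$-th term is at most $i^{-2}$ as soon as $(\log i)^\eta\ge4/(c\rho)$.
This proves the first bound. The bound on $K$ is clear.

Now fix $0<\kappa<1$. Since $(1+\eta)/(2\eta)<1$, the first bound gives
$\log Z(\kappa\delta)=o(L)$, that is, $Z(\kappa\delta)\preceq1$. Recall that
$e^{-\delta K}=q^4$. The cardinality in the statement is then at most
$q^{-4\kappa}Z(\kappa\delta)$, and the sum is at most
$q^{4-4\kappa}Z(\kappa\delta)$. As $\kappa$ is arbitrary, the lemma follows.
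\end{proof}

\subsection{Domains}
The \emph{active} sites at step $n$ are
\[
A_n=\{s\in\cS\cap J:\ a_s>2q_n^{12}\} .
\]
These sets increase with $n$, and $A_0=\emptyset$. If $s\in A_n$, then
$[\be_s]\le12L\le K$, so $\#A_n\preceq1$ by Lemma \ref{count}. On the active
sites we use the coordinates
\[
u_s=\sqrt{a_s^2+y_s}\,e^{\im\theta_s},\qquad
\bar u_s=\sqrt{a_s^2+y_s}\,e^{-\im\theta_s},
\]
in which $X_G$ reads $\dot\theta_s=-\partial_{y_s}G$ and
$\dot y_s=\partial_{\theta_s}G$. The remaining variables
$z=(u_j,\bar u_j)_{j\in J\setminus A_n}$ are called \emph{normal}, and $\|z\|$
is the sum of their moduli. In these coordinates we define
\begin{align*}
D_n&=\{\,|\operatorname{Im}\theta_s|<\sigma_nw_s,\ \ |y_s|<q_n^{24}\ \
(s\in A_n),\ \ \|z\|<q_n^{10}\,\},\\
E_n&=\{\,|\operatorname{Im}\theta_s|<\sigma_{n+1}w_s,\ \ |y_s|<q_n^{26}\ \
(s\in A_n),\ \ \|z\|<2q_n^{11}\,\}.
\end{align*}
Here $|y_s|<a_s^2/4$, so the coordinates are regular. We regard all these
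domains as open subsets of the same space $\C^J\times\C^J$. They are invariant
under \eqref{group}. The next lemma is all that is needed to activate new
sites.

\begin{lemma}\label{nested}
$D_{n+1}\subset E_n\subset D_n$.
\end{lemma}

\begin{proof}
The second inclusion is clear. For the first, the conditions on the sites of
$A_n$ hold because $q_{n+1}^{24}\le q^{26}$. The variables which are still
normal at step $n+1$ contribute less than $q_{n+1}^{10}=q^{11}$ to $\|z\|$. If
$s\in A_{n+1}\setminus A_n$, then $a_s\le2q^{12}$, and
$|u_s|+|\bar u_s|\le3a_s^{19/20}$ on $D_{n+1}$. Since
$\frac{19}{20}=\frac{14}{15}+\frac1{60}$, these sites contribute at most
\[
3(2q^{12})^{14/15}\sum_sa_s^{1/60}\le6\,q^{11.2}\,Z(\tfrac1{60})\le q^{11}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{tori}}\label{sec:limit}

The following theorem describes the outcome of $M$ steps on the truncation of
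order $M$.

\begin{theorem}\label{normal}
For $\e$ small and every $M\ge1$ there is a compact set
$\cO\subset[-\frac14,\frac14]^J$, whose section over each fixed
$(V_j)_{j\in J\setminus\cS}$ has normalized measure at least $1-\e^{1/24}$,
with the following property. For every $V\in\cO$ there are $\omega\in\R^J$ and
a real, symmetric, holomorphic symplectic map $\Psi:D_M\to D_0$ such that:
\begin{enumerate}
\item[(a)] $H\circ\Psi=N_\omega+P+\mathrm{const}$, with $|P|\le q_M^{29}$ on
$D_M$;
\item[(b)] $|\omega-\omega^0|_\infty\le\e^{1/3}$, and
$|\omega\cdot\ell|\ge q_n/2$ whenever $n<M$, $0\ne\ell\in\Z^{A_n}$ and
$[\ell]\le K_n$;
\item[(c)] $|\Psi(u)-u|_p\le\e^{1/5}|a|_p$ at the real points of the torus
$\{y=0,\ z=0\}\subset D_M$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tori}]
Let $\cG_M$ be the closed set of those $V\in\cQ$ whose restriction to $J$ lies
in $\cO$, and let
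\[
\cG=\bigcap_{m\ge1}\,\bigcup_{M\ge m}\cG_M .
\]
This is a decreasing intersection of Borel sets, each of which has all its
sections of probability at least $1-\e^{1/24}$. So the same is true of $\cG$.
Fix $V\in\cG$. In what follows $M$ runs through the infinitely many values for
which $V\in\cG_M$.

\smallskip
\noindent\textit{Approximate solutions.}
Let $U^M(\theta)$ be the $u$-component of $\Psi(\theta,0,0)$, and let
$\nu^M_s=\omega_s$. Since $\Psi$ is symplectic,
\[
\{u_j,H\}\circ\Psi=\{u_j\circ\Psi,N_\omega\}+\{u_j\circ\Psi,P\}.
\]
On the torus the first term on the right is $-\nu^M\cdot\partial_\theta U^M_j$.
Around each real point of the torus, $D_M$ contains discs of radii
$\frac1{40}$, $q_M^{24}$ and $q_M^{10}$ in each angle, action and normal
variable respectively. As $|u_j\circ\Psi|\le1$, Cauchy's estimates bound the
second term there by $CMq_M^5$. By \eqref{field}, the function
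$u^M(t)=U^M(\theta-\nu^Mt)$ therefore satisfies
\begin{equation}\label{ode}
\im\dot u_j=(j^2+V_j)u_j-\big(f(|u|^2)u\big)_j
\end{equation}
for $|j|\le M$, up to an error of at most $CMq_M^5$. This error tends to zero
as $M\to\infty$.

\smallskip
\noindent\textit{Compactness.}
The map $U^M$ is holomorphic for $|\operatorname{Im}\theta_s|<w_s/40$, where
$\|U^M\|\le q_0^{10}=\e^{5/6}$. Since $\Psi$ is symmetric, the $\ell$-th
Fourier coefficient of $U^M$ is a multiple of $\be_{\pi(\ell)}$. Hence $U^M$
has the form \eqref{hull}, with
\[
|\widehat U^M_\ell|\le e^{-[\ell]/40}.
\]
This bound is summable by Lemma \ref{count}, and it is independent of $M$.
Along a subsequence, every $\widehat U^M_\ell$ and every $\nu^M_s$ converges.
Call the limits $\widehat U_\ell$ and $\nu_s$, and define $U$ by \eqref{hull}.

Each $s\in\cS$ belongs to $A_M$ for large $M$, so (ii) and the bound on $\nu_s$
follow in the limit. Given $0\ne\ell\in\Lambda$, choose $n$ such that
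$[\ell]\le K_n$ and $a_s>2q_n^{12}$ on the support of $\ell$. Then (b) applies
for all large $M$ and gives $|\nu\cdot\ell|\ge q_n/2$. Thus the $\nu_s$ are
rationally independent.

\smallskip
\noindent\textit{The limit is a solution.}
The series defining $u(t)=U(\theta-\nu t)$ converges in $\ell^1$ uniformly in
$t$, so $u$ is continuous and almost periodic. By dominated convergence
$u^M(t)\to u(t)$ in $\ell^1$ for every $t$. The map $u\mapsto f(|u|^2)u$ is
bounded and continuous on a small ball of the Wiener algebra. Passing to the
limit in the integrated form of \eqref{ode}, we find that $u$ satisfies
\eqref{ode} exactly, for every $j\in\Z$. Finally, multiply \eqref{ode} by
$\int_\R\chi(t,x)e^{\im jx}dx$, which decays rapidly in $j$, integrate by parts
in $t$, and sum over $j$. This shows that $u$ is a weak solution.
\end{proof}

\section{Small divisors and homological equation}\label{sec:homological}

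In this section $n$ is fixed and omitted from the notation. Let $P$ be a
symmetric holomorphic function on $D$ with $|P|\le q^{29}$. We expand it as
$P=\sum_\mu P_\mu\,\mu$ in the monomials
\[
\mu=e^{\im\ell\cdot\theta}y^mu^\alpha\bar u^\beta,\qquad
\ell\in\Z^A,\quad m\in\N^A,\quad\alpha,\beta\in\N^{J\setminus A}.
\]
Such a monomial has \emph{degree} $2|m|+|\alpha|+|\beta|$ and \emph{index}
$k=(\ell,\alpha-\beta)\in\Z^J$, and
$\{N_\omega,\mu\}=\im(\omega\cdot k)\mu$. The symmetry of $P$ means that only
monomials with
\begin{equation}\label{conserved}
\textstyle\sum_jk_j=0,\qquad\pi(k)=0
\end{equation}
occur. For monomials of degree at most $2$, Cauchy's estimates give
\begin{equation}\label{cauchy}
|P_\mu e^{\im\ell\cdot\theta}|\le2^{|\alpha|+|\beta|}\,
q^{29-24|m|-10(|\alpha|+|\beta|)}\qquad\text{on }D .
\end{equation}

Let $R$ be the sum of the terms of $P$ of degree at most $2$ with
$[\ell]\le K$. Write $R=R_0+R_1$, where $R_0$ collects the terms with $k=0$.
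These are multiples of $1$, $y_s$ and $u_j\bar u_j$, so by \eqref{cauchy}
\begin{equation}\label{shift}
R_0=N_{\widehat\omega}+\mathrm{const},\qquad|\widehat\omega|_\infty\le q^5 .
\end{equation}

\begin{lemma}\label{truncation}
$|P-R|\preceq q^{32}$ on $E$.
\end{lemma}

\begin{proof}
Let $P^{(d)}$ be the part of $P$ of degree $d$. Cauchy's estimate for
$\lambda\mapsto P(\theta,\lambda^2y,\lambda z)$ gives $|P^{(d)}|\le q^{29}$ on
$D$. By homogeneity $|P^{(d)}|\le(2q)^dq^{29}$ on $E$, so the terms with
$d\ge3$ contribute at most $Cq^{32}$. For $d\le2$, the $\ell$-th Fourier
coefficient of $P^{(d)}$ is at most $q^{29}e^{-\sigma[\ell]}$. On $E$ the
harmonics with $[\ell]>K$ therefore contribute at most
$3q^{29}\sum_{[\ell]>K}e^{-\delta[\ell]}\preceq q^{33}$.
\end{proof}

Let $\cK=\cK_n$ be the set of the nonzero
$k=(\ell,k')\in\Z^A\times\Z^{J\setminus A}$ with $[\ell]\le K$ such that either
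$k'=0$, or $|k'|\le2$ and \eqref{conserved} holds. It contains the indices of
all the terms of $R_1$. Every $k\in\cK$ satisfies
\begin{equation}\label{ellnonzero}
\ell\ne0,\qquad|k|\le|\ell|+2\le K+2 .
\end{equation}
Indeed, if $\ell=0$, the first condition in \eqref{conserved} forces
$k'=\be_i-\be_j$ with $i\ne j$, which violates the second.

\begin{prop}\label{homological}
Let $\omega\in\C^J$ satisfy $|\omega\cdot k|\ge q/2$ for all $k\in\cK$. Then
\[
G=\sum_{\mu\text{ in }R_1}\frac{\im P_\mu}{\omega\cdot k}\,\mu
\]
is symmetric and solves $\{N_\omega,G\}=-R_1$. On $D$ we have
$|R_1|\preceq q^{29}$, and the components of $X_G$ satisfy
\begin{equation}\label{speeds}
|\dot\theta_s|\preceq q^4,\qquad|\dot y_s|\preceq q^{28},\qquad
\|\dot z\|\preceq q^{18}.
\end{equation}
If $P$ and $\omega$ are real, then so is $G$, and at the real points of $D$
\begin{equation}\label{tame}
|\dot u|_p\preceq q^4\big(|u|_p+|a|_p\big).
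\end{equation}
\end{prop}

\begin{proof}
Only the estimates need a proof. By Lemma \ref{count}, $G$ is a sum of
$\preceq1$ blocks, one for each $\ell\ne0$ with $[\ell]\le K$, and it is enough
to treat one block. It has the form
\[
g+\sum_{s\in A}g_sy_s+G_1(z)+G_2(z),
\]
with $G_1$ linear and $G_2$ quadratic. Every coefficient is a constant multiple
of $e^{\im\ell\cdot\theta}$. By \eqref{cauchy}, the coefficients in the four
groups are at most $Cq^{28}$, $Cq^4$, $Cq^{18}$ and $Cq^8$ respectively.

Since $\ell$ is given, \eqref{conserved} shows that $G_1$ has at most one term,
and that each normal variable occurs in at most one term of $G_2$. Hence, with
constants independent of $M$,
\[
|G_1|\le Cq^{18}\|z\|,\quad\|\partial_zG_1\|\le Cq^{18},\quad
|G_2|\le Cq^8\|z\|^2,\quad\|\partial_zG_2\|\le Cq^8\|z\| .
\]
Recalling that $\#A\preceq1$, we see that the block is $\preceq q^{28}$ on $D$.
A derivative in $\theta_s$ multiplies it by $\im\ell_s$, and
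$|\ell_s|\le K\preceq1$. This proves \eqref{speeds}. The same argument without
the divisors gives $|R_1|\preceq q^{29}$.

We turn to \eqref{tame}. For $s\in A$ we have $a_s^2+y_s\ge3q^{24}$, so
\[
|\dot u_s|=|u_s|\,\Big|\im\dot\theta_s+\frac{\dot y_s}{2(a_s^2+y_s)}\Big|
\preceq q^4|u_s| .
\]
For the normal sites, note that $\jap s^p\le|a|_p/a_s\le q^{-12}|a|_p$ for
$s\in A$. Therefore
\[
\jap{\pi(\ell)}^p\le K^p\max_{s\in A}\jap s^p\preceq q^{-12}|a|_p .
\]
By \eqref{conserved}, the term $G_1$ contributes to $\dot u_j$ only if
$j=\pi(\ell)$, and its contribution to $\jap j^p|\dot u_j|$ is then
$\preceq q^6|a|_p$. The term $G_2$ contributes at most $Cq^8|u_i|$ to
$|\dot u_j|$, for a single normal site $i$ with $j=\pi(\ell)\pm i$. As
$|u_i|\le q^{10}$,
\[
q^8\jap j^p|u_i|\le2^pq^8\big(\jap i^p+\jap{\pi(\ell)}^p\big)|u_i|
\preceq q^8|u|_p+q^6|a|_p .\qedhere
\]
\end{proof}

\section{Iterative Lemma and proof of Theorem \ref{normal}}

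Put $\cO_0=[-\frac14,\frac14]^J$. Given a compact set $\cO_n\subset\cO_0$, we
denote by $\cW_n$ its open $q_n$-neighborhood in $(\C^J,|\cdot|_\infty)$.

\begin{lemma}[Iterative step]\label{iteration}
For $\e$ small, starting from $\omega^0$ and $P_0$, one can construct
holomorphic maps $\omega^n:\cW_n\to\C^J$ and $P_n:D_n\times\cW_n\to\C$, and
compact sets
\begin{equation}\label{good}
\cO_{n+1}=\{V\in\cO_n:\ |\omega^n(V)\cdot k|\ge q_n\ \text{ for all }
k\in\cK_n\},
\end{equation}
such that the following holds for all $n\ge0$.
\begin{enumerate}
\item $P_n$ is symmetric and $|P_n|\le q_n^{29}$. For $V\in\cO_n$, both
$\omega^n$ and $P_n$ are real.
\item $\omega^{n+1}=\omega^n+\widehat\omega^n$, where $\widehat\omega^n$ is
holomorphic on $\cW_n$ and $|\widehat\omega^n|_\infty\le q_n^5$.
\item For $V\in\cO_{n+1}$ there is a real, symmetric, holomorphic symplectic
map $\Phi_n:D_{n+1}\to D_n$ such that
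\[
(N_{\omega^n}+P_n)\circ\Phi_n=N_{\omega^{n+1}}+P_{n+1}+\mathrm{const},
\]
and $|\Phi_n(u)-u|_p\le q_n^3(|u|_p+|a|_p)$ at the real points of $D_{n+1}$.
\end{enumerate}
Moreover, for $V\in\cO_n$ and $V'\in\cW_n$,
\begin{equation}\label{lip}
\big|\omega^n(V')-\omega^n(V)-(V'-V)\big|_\infty\le\tfrac16|V'-V|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $A_0=\emptyset$, we have $|P_0|\le Cq_0^{40}\le q_0^{29}$ on $D_0$.
Suppose that $\omega^n$ and $P=P_n$ have been constructed. We use the notation
of Section \ref{sec:homological}.

\smallskip
\noindent\textit{The divisors.}
For $m<n$, $V\in\cO_n$ and $V'\in\cW_n$ we have
\[
|\widehat\omega^m(V')-\widehat\omega^m(V)|_\infty\le2q_m^4|V'-V|_\infty .
\]
This is trivial if $|V'-V|_\infty\ge q_m$. Otherwise it is Schwarz's lemma on
the complex line through $V$ and $V'$. Summing over $m$ gives \eqref{lip}.
Together with \eqref{ellnonzero} and \eqref{good}, this shows that on
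$\cW_{n+1}$
\[
|\omega^n\cdot k|\ge q-2q^{11/10}(K+2)\ge q/2\qquad\text{for all }k\in\cK .
\]
Proposition \ref{homological} thus provides a function $G$, which depends
holomorphically on $V\in\cW_{n+1}$.

\smallskip
\noindent\textit{The flow.}
Let $\Phi^\tau$ be the flow of $X_G$, in complex time $|\tau|<q^{-7/2}$. As
long as an orbit stays in $D$, by \eqref{speeds} the variables $\theta_s$,
$y_s$ and $z$ move by $\preceq q^{1/2}$, $\preceq q^{24.5}$ and
$\preceq q^{14.5}$ respectively. For small $\e$ these amounts are less than
$\delta$, $q^{24}/2$ and $q^{10}/2$. So the orbits starting in $E$ never reach
the boundary of $D$, and $\Phi^\tau:E\to D$ is defined and holomorphic for all
such $\tau$. By Schwarz's lemma in $\tau$, every bounded holomorphic function
$B$ on $D$ satisfies
\begin{equation}\label{schwarz}
|B\circ\Phi^\tau-B|\le2q^{7/2}\sup_D|B|\qquad\text{on }E,\quad0\le\tau\le1 .
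\end{equation}

\smallskip
\noindent\textit{The new Hamiltonian.}
Since $\{N_{\omega^n},G\}=-R_1$, on $E$ we have
\[
(N_{\omega^n}+P)\circ\Phi^1
=N_{\omega^n}-\int_0^1R_1\circ\Phi^\tau\,d\tau+P\circ\Phi^1
=N_{\omega^n}+R_0+P_{n+1},
\]
where
\[
P_{n+1}=(P-R)+(P\circ\Phi^1-P)-\int_0^1(R_1\circ\Phi^\tau-R_1)\,d\tau .
\]
The first term is $\preceq q^{32}$ by Lemma \ref{truncation}, and the other two
are $\preceq q^{32.5}$ by \eqref{schwarz}. Hence
$|P_{n+1}|\le q^{31.9}=q_{n+1}^{29}$ on $E$.

By Lemma \ref{nested} we may restrict $P_{n+1}$ and $\Phi_n=\Phi^1$ to
$D_{n+1}$. They inherit symmetry and reality from $P$ and $G$. We take
$\widehat\omega^n$ from \eqref{shift}; it is defined on all of $\cW_n$, since
it consists of coefficients of $P$. Finally, the bound on $|\Phi_n(u)-u|_p$
follows from \eqref{tame} and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
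Take $\cO=\cO_M$, $\omega=\omega^M$, $P=P_M$ and
$\Psi=\Phi_0\circ\dots\circ\Phi_{M-1}$. Then (a) holds. For $n<M$ we have
$|\omega^M-\omega^n|_\infty\le2q_n^5$. This gives (b), because $(\ell,0)\in\cK_n$
for the vectors $\ell$ considered there, and $q_n-2q_n^5K_n\ge q_n/2$. At a
real point of the torus $|u|_p\le|a|_p$, so by item (3) of Lemma
\ref{iteration}
\[
|\Psi(u)-u|_p\le2|a|_p\Big(\prod_{n\ge0}(1+q_n^3)-1\Big)
\le4\e^{1/4}|a|_p\le\e^{1/5}|a|_p .
\]
This is (c). By Lemma \ref{measure} below, each section of $\cO_0\setminus\cO$
has normalized measure at most $\sum_nq_n^{2/3}\le q_0^{1/2}=\e^{1/24}$.
\end{proof}

\section{Measure estimates}\label{sec:measure}

\begin{lemma}\label{measure}
For each fixed $(V_j)_{j\in J\setminus\cS}$, the section of
$\cO_n\setminus\cO_{n+1}$ has normalized measure $\preceq q_n$.
\end{lemma}

\begin{proof}
The set $\cO_n\setminus\cO_{n+1}$ is the union over $k=(\ell,k')\in\cK$ of the
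resonant sets
\[
\mathcal R_k=\{V\in\cO_n:\ |\omega^n(V)\cdot k|<q\}.
\]
We show that only $\preceq1$ of them are nonempty, and that the section of each
has normalized measure at most $8q$.

\smallskip
\noindent\textit{The number of resonances.}
By Lemma \ref{count} there are $\preceq1$ choices of $\ell$. Fix one, and
suppose that $k'\ne0$ and $\mathcal R_k\ne\emptyset$. Since
$|\omega^n_j-j^2|\le\frac12$ on $\cO_n$, the integer $\sum_jj^2k_j$ has modulus
at most $K+2$, so it takes at most $2K+5$ values. Once its value is fixed,
\eqref{conserved} shows that the three sums
\[
\textstyle\sum_jk'_j,\qquad\sum_jjk'_j,\qquad\sum_jj^2k'_j
\]
are known. They determine $k'$. Indeed, the first tells us whether $k'$ has the
form $\pm\be_i$, $\pm(\be_i+\be_j)$, or $\be_i-\be_j$ with $i\ne j$, and it
gives the sign. The other two then give $i$, the set $\{i,j\}$, or the pair
$(i,j)$ respectively.

\smallskip
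\noindent\textit{The size of one resonance.}
Let $\xi_s=\operatorname{sign}\ell_s$ for $s\in A$, and $\xi_j=0$ otherwise.
The direction $\xi$ is tangent to the section, and it is nonzero by
\eqref{ellnonzero}. If $V$ and $V+\lambda\xi$ lie in $\cO_n$, then \eqref{lip}
gives
\[
\big|\big(\omega^n(V+\lambda\xi)-\omega^n(V)\big)\cdot k\big|
\ge|\lambda|\Big(|\ell|-\frac{|\ell|+2}6\Big)\ge\frac{|\lambda|\,|\ell|}2 .
\]
So on each line $\lambda\mapsto V+\lambda\xi$ the set $\mathcal R_k$ has
measure at most $4q/|\ell|$ in $\lambda$. Every such line which meets the cube
$[-\frac14,\frac14]^{\cS\cap J}$ enters it through one of at most $|\ell|$
faces, namely $\{V_s=-\xi_s/4\}$ with $\xi_s\ne0$. For each of these faces the
map $(V,\lambda)\mapsto V+\lambda\xi$ has Jacobian of modulus one, and the area
of the face is twice the volume of the cube. By Fubini's theorem the section of
$\mathcal R_k$ has normalized measure at most
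$|\ell|\cdot2\cdot4q/|\ell|=8q$.
\end{proof}

\end{document}
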